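\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\lk}{\mathrm{link}}
\newcommand{\st}{\mathrm{star}}
\newcommand{\GG}{\Gamma\mathcal{G}}
\newcommand{\W}{\mathcal{W}}

\title{A short proof that automorphism groups of graph products are acylindrically hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a graph product of non-trivial finitely generated groups over a finite graph that has at least two vertices and is not a join. We give a short proof of Genevois' theorem that $\Aut(G)$ is acylindrically hyperbolic unless $G$ is infinite dihedral, and of the resulting decomposition of automorphism groups over joins. The case of free products is proved rather than quoted. The main tool is a general statement: if a group acts on a hyperbolic space, and if a finitely generated normal subgroup, not virtually cyclic and with finite centraliser, has a WPD element, then so does the whole group.
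\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a simplicial graph whose vertices carry non-trivial groups $\mathcal{G}=\{G_v \mid v\in V(\Gamma)\}$. The \emph{graph product} $\GG$ is the largest quotient of the free product of these \emph{vertex-groups} in which $G_u$ commutes with $G_v$ whenever $u$ and $v$ are adjacent. Free products, right-angled Artin groups and right-angled Coxeter groups all arise in this way.

The purpose of this article is to give a short proof of the main theorem of Genevois' memoir \cite{Gen}. As in that work, a group is \emph{graphically irreducible} if it is not isomorphic to a graph product over a non-complete graph. This holds in particular for a group with no non-trivial decomposition as a graph product.

\begin{thm}\label{thm:Structure}
Let $\GG$ be a graph product of finitely generated, graphically irreducible groups over a finite graph. Write $\Gamma=\Gamma_0\ast\Gamma_1\ast\cdots\ast\Gamma_n$, with $\Gamma_0$ complete (possibly empty) and with every other $\Gamma_i$ a non-join on at least two vertices. Set $H_i=\langle\Gamma_i\rangle$. Then
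$$\Aut(\GG)\simeq \mathrm{Hom}\Big(\bigoplus_{i=1}^n H_i,\ Z(H_0)\Big)\rtimes\Big(\Aut(H_0)\oplus\Big[\Big(\bigoplus_{i=1}^n\Aut(H_i)\Big)\rtimes S\Big]\Big),$$
where the finite group $S$ permutes the isomorphic groups among $H_1,\dots,H_n$. For $i\geq1$, the group $\Aut(H_i)$ is acylindrically hyperbolic unless $\Gamma_i$ consists of two vertices labelled by $\mathbb{Z}_2$.
\end{thm}

The decomposition is elementary. The substance lies in the last sentence, which needs no irreducibility assumption.

\begin{thm}\label{thm:Main}
Let $\GG$ be a graph product of finitely generated groups over a finite graph that has at least two vertices and is not a join. Unless $\Gamma$ consists of two vertices labelled by $\mathbb{Z}_2$, the group $\Aut(\GG)$ is acylindrically hyperbolic.
\end{thm}

\paragraph{Earlier work.} Genevois and Martin \cite{GM} treated atomic graphs. For a general connected graph, the proof in \cite{Gen} has four steps. A rigidity theorem provides an action of $\Aut(\GG)$ on a quasi-tree. Quasi-median geometry reduces the problem to finding an element whose stabiliser in $\Aut(\GG)$ is virtually cyclic. A larger stabiliser is converted into an action on a real tree, through asymptotic cones and tree-graded spaces. Finally, small cancellation and Rips theory exclude this action for a suitable element. Escalier and Horbez \cite[Appendix A]{EH} replaced the first step, so as to allow all finitely generated vertex-groups, and kept the other three.

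For disconnected graphs, both papers quote the theorem of Genevois and Horbez on infinitely-ended groups \cite{GH}. Its proof combines projection complexes with another limiting argument involving real trees.

\paragraph{Description of the proof of Theorem \ref{thm:Main}.} Our argument has three independent steps. It involves no rigidity theorem, no asymptotic cones and no real trees.

\medskip\noindent\textbf{STEP 1:} Promoting WPD elements.

\begin{thm}\label{thm:Promote}
Let $A$ be a group acting on a hyperbolic space $X$. Let $G\lhd A$ be a finitely generated normal subgroup which is not virtually cyclic and whose centraliser in $A$ is finite. If $G$ contains a WPD element for $G\curvearrowright X$, then $G$ contains a WPD element for $A\curvearrowright X$.
\end{thm}

This is the main simplification. Let $h$ be WPD for $G$, and let $\sigma$ be a long piece of its axis. If $a\in A$ almost fixes both $\sigma$ and $p\sigma$, where $p\in G$, then the commutator $p^{-1}a^{-1}pa$ lies in $G$ and almost fixes $\sigma$. So there are only finitely many possibilities for $a^{-1}pa$. It now suffices to write down an element whose axis runs along $p\sigma$ for all $p$ in a generating set of $G$.

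Commutators are classically used in this way; see for instance \cite[Section 2]{GH}. The closest precedents are \cite[Section 3]{Gen19} and \cite[Section 4.5]{Gen}, where the image of a single element is controlled and real trees do the rest. Elements built from a whole generating set appear in \cite{GM}, and products of high powers are a standard source of WPD elements \cite{AMS}.

\medskip
It remains to make $\Aut(\GG)$ act on a hyperbolic space with an element that is WPD for $\GG$ alone.

\medskip\noindent\textbf{STEP 2:} Connected graphs.

\medskip\noindent
We use the commutation graph of the non-trivial elements whose centraliser is not infinite cyclic, on which automorphisms obviously act. It is a variant of the graph of maximal products \cite[Appendix A]{Gen}. We compare it with a word metric modelled on the star metric of Kim and Koberda \cite{KK}. The geometry we need is essentially known \cite{KK,Val,Gen}, and we derive it directly from normal forms.

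\medskip\noindent\textbf{STEP 3:} Free products.

\medskip\noindent
Using bounded cancellation, we find two half-trees in a Bass--Serre tree that no automorphism can bring together. This explicit statement takes the place of the persistence of long intersections from \cite{GH}. We then count nested translates of this pair, following Bowditch's construction of a hyperbolic space from a system of annuli \cite{Bow}. Bestvina and Feighn \cite{BF} applied that construction to $\mathrm{Out}(F_n)$. In our setting it can be checked by hand.

\medskip
We quote only the statements recalled in Section \ref{sec:Prel}, the theorems of Grushko and Kurosh, and basic facts about simplicial trees. None of these concerns automorphism groups.

\section{Preliminaries}\label{sec:Prel}

\subsection{Graph products of groups}

Let $G=\GG$, with $\Gamma$ finite. Subgraphs are always induced, and $\langle\Lambda\rangle$ is the subgroup generated by the vertex-groups of $\Lambda\subset\Gamma$. A graph is a \emph{join} if its complement is disconnected. The subgraph $\lk(\Lambda)$ is spanned by the vertices adjacent to every vertex of $\Lambda$, and $\st(v)=\{v\}\cup\lk(v)$.

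\paragraph{Normal form.} A \emph{word} is a sequence of \emph{syllables}, which are non-trivial elements of vertex-groups. It is \emph{reduced} if no two syllables from the same $G_v$ are separated only by syllables from $\langle\lk(v)\rangle$. Any word can be reduced by two kinds of moves: swapping consecutive syllables from adjacent vertex-groups, and merging consecutive syllables from the same vertex-group (a trivial product is deleted). By Green's theorem \cite{Gre}, two reduced words for the same element differ by swaps.

\paragraph{Centralisers.} Let $x\neq1$, and let $\Lambda$ be the smallest subgraph such that $x$ is conjugate into $\langle\Lambda\rangle$. By Barkauskas' theorem \cite{Bar}, the centraliser $C(x)$ lies in a conjugate of $\langle\Lambda\cup\lk(\Lambda)\rangle$. Moreover, it is infinite cyclic if $\Lambda$ has at least two vertices, is not a join and has empty link. We only use the following consequence.

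\begin{prop}[\cite{Bar}]\label{prop:Centraliser}
The centraliser of a non-trivial element of $G$ is infinite cyclic, or lies in a conjugate of $\langle\Lambda\rangle$ where $\Lambda$ is a join or a single vertex.
\end{prop}

\begin{cor}\label{cor:Basic}
Suppose that $\Gamma$ has at least two vertices and is not a join. Then $G$ has trivial centre and is not a direct product of two non-trivial groups. It is virtually cyclic only if $\Gamma$ consists of two vertices labelled by $\mathbb{Z}_2$.
\end{cor}

\begin{proof}
As $G$ is not cyclic, Proposition \ref{prop:Centraliser} shows that its centre is trivial. Let $x$ be a product of one syllable from each vertex-group. It survives every retraction $G\to G_v$, so it is not conjugate into any $\langle\Lambda\rangle$ with $\Lambda\neq\Gamma$. Hence $C(x)\simeq\mathbb{Z}$. This cannot happen in a non-trivial direct product, where every centraliser is a non-trivial direct product.

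If $\Gamma$ has at least three vertices, some vertex $v$ is non-adjacent to two others $u,w$, and $G_v\ast\langle G_u,G_w\rangle\leq G$ is not virtually cyclic. The case of two vertices is clear.
\end{proof}

\subsection{Acylindrically hyperbolic groups}

Hyperbolic spaces are geodesic with $\delta$-slim triangles, and actions are isometric. An element $h$ is \emph{loxodromic} if $(h^no)_{n\in\mathbb{Z}}$ is a quasi-geodesic for some point $o$. Its limit points are then denoted by $h^\pm$. Following \cite{BFu}, it is \emph{WPD for $G\curvearrowright X$} if it is loxodromic and if, for every $\epsilon\geq0$, the set
$$\{a\in G\mid d(o,ao)\leq\epsilon,\ d(h^no,ah^no)\leq\epsilon\}$$
is finite for all large $n$. This does not depend on $o$. The usual definition asks for a single $n$, which is equivalent by the stability of quasi-geodesics.

A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space. We use three standard results.

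\begin{itemize}
\item[(H1)] A group that is not virtually cyclic and acts on a hyperbolic space with a WPD element is acylindrically hyperbolic \cite[Theorem 1.2]{Osi}.
\item[(H2)] If $h$ is WPD for $G\curvearrowright X$, the elements of $G$ that commute with some positive power of $h$ form a virtually cyclic group \cite[Lemma 6.5, Corollary 6.6]{DGO}.
\item[(H3)] Given $\delta$ and $\kappa$, there are $N_0$ and $R$ with the following property. Let $(x_j)_{j\in\mathbb{Z}}$ be a sequence in a $\delta$-hyperbolic space such that each $(x_j,\dots,x_{j+N_0})$ is a $(\kappa,\kappa)$-quasi-geodesic. Then $(x_j)$ is a quasi-geodesic, and $x_j$ is within $R$ of every geodesic $[x_i,x_l]$ with $i\leq j\leq l$ \cite[Chapter 3]{CDP}.
\end{itemize}

\subsection{Systems of necks}

Steps 2 and 3 rely on the same criterion, a relative of Manning's bottleneck property \cite{Man}.

\begin{definition}
Let $G$ act on a connected graph $X$. A \emph{system of necks} assigns, $G$-equivariantly, to each ordered pair of vertices $(x,y)$ a finite collection $\W(x,y)$ of sets of vertices, called \emph{necks}, so that:
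\begin{itemize}
\item[(N1)] $\W(x,z)\subset\W(x,y)\cup\W(y,z)$ for all $x,y,z$;
\item[(N2)] if $d(x,y)\leq1$, every neck in $\W(x,y)$ lies in the closed ball $B(x,2)$;
\item[(N3)] if $x\neq y$, the necks in $\W(x,y)$ cover the vertices of some path from $x$ to $y$;
\item[(N4)] no non-trivial element of $G$ stabilises two necks at distance at least $4$ from each other.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:Necks}
If there is a system of necks, then $X$ is hyperbolic and every loxodromic element of $G$ is WPD for $G\curvearrowright X$.
\end{lemma}

\begin{proof}
Conditions (N1) and (N2) give:
\begin{itemize}
\item[$(\ast)$] for any path from $x$ to $y$, each neck in $\W(x,y)$ lies in $B(z,2)$ for some vertex $z$ of the path.
\end{itemize}
Fix $x\neq y$, a geodesic $[x,y]$, and a path $\gamma$ given by (N3). By $(\ast)$, we can send each vertex of $\gamma$ to a vertex of $[x,y]$ at distance at most $2$, fixing $x$ and $y$. Consecutive images are at most $5$ apart, so every vertex of $[x,y]$ is within $4$ of a vertex of $\gamma$. By $(\ast)$ again, it is within $6$ of every path from $x$ to $y$. Hence geodesic triangles are uniformly slim.

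Now let $\epsilon\in\mathbb{N}$ and suppose that $d(x,y)\geq2\epsilon+18$. It suffices to show that only finitely many $a\in G$ move both $x$ and $y$ by at most $\epsilon$. Take vertices $z_1,z_2$ of $\gamma$ at distances $\epsilon+3$ and $\epsilon+15$ from $x$, and necks $W_i\in\W(x,y)$ containing $z_i$. Necks have diameter at most $4$ by $(\ast)$, so $d(W_1,W_2)\geq4$.

The vertices $z_i$ lie outside $B(x,\epsilon+2)\cup B(y,\epsilon+2)$. By $(\ast)$, neither $W_i$ belongs to $\W(x,ax)\cup\W(ay,y)$. So both belong to $\W(ax,ay)$, by (N1). Thus $(a^{-1}W_1,a^{-1}W_2)$ lies in the finite set $\W(x,y)^2$, and this pair determines $a$ by (N4).
\end{proof}

\section{Step 1: Promoting WPD elements}

This section proves Theorem \ref{thm:Promote}. Fix a point $o\in X$ and an element $h\in G$ which is WPD for $G\curvearrowright X$. We first choose generators.

\begin{lemma}\label{lem:Generators}
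The group $G$ has a generating set $\{t_1,\dots,t_k\}$ with $t_ih^+\neq h^-$ for all $i$.
\end{lemma}

\begin{proof}
If $t\in G$ fixes $h^+$, then $d(h^jo,th^jo)$ is bounded by some $\epsilon$ for $j\geq0$. So the elements $h^{-j}th^j$, $j\geq0$, move each point $h^no$, $n\geq0$, by at most $\epsilon$. As $h$ is WPD, two of them coincide, and $t$ commutes with a positive power of $h$. By (H2), the stabiliser of $h^+$ in $G$ is virtually cyclic. Hence the orbit $Gh^+$ is infinite.

Let $S\ni1$ be a finite generating set of $G$. Choose $r\in G$ with $rh^+\notin\{s^{-1}h^-\mid s\in S\}$. Then $Sr$ is the required set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Promote}]
For each $i$, the sequence
\begin{equation}\label{eq:Line}
\dots,\ h^{-2}o,\ h^{-1}o,\ o,\ t_io,\ t_iho,\ t_ih^2o,\ \dots
\end{equation}
consists of two quasi-geodesic rays with distinct limit points, so it is a quasi-geodesic. Choose $\kappa$ such that these $k$ sequences are $(\kappa,\kappa)$-quasi-geodesics. Let $N_0$ and $R$ be given by (H3), and set $D=2(R+2\delta+1)$. Then choose $N>N_0$ so large that
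$$E=\{b\in G\mid d(o,bo)\leq2D,\ d(h^{N-1}o,bh^{N-1}o)\leq2D\}$$
is finite. We show that
$$g=h^Nt_1\,h^Nt_2\cdots h^Nt_k$$
is WPD for $A\curvearrowright X$.

View $g$ as a word in the letters $h,t_1,\dots,t_k$. The points $g^nwo$, where $n\in\mathbb{Z}$ and $w$ is a proper prefix of this word, naturally form a sequence $(x_j)_{j\in\mathbb{Z}}$. Any $N$ consecutive steps involve at most one letter $t_i$, so they form a translate of a piece of a sequence \eqref{eq:Line}. Hence (H3) applies to $(x_j)$. In particular, $g$ is loxodromic. Let $P$ be the finite set of terms of the sequence from $o$ to $g^2o$.

\begin{claim}\label{claim:Q}
The set $Q=\{a\in A\mid d(x,ax)\leq D\text{ for all }x\in P\}$ is finite.
\end{claim}

The elements $h$ and $h^Nt_1\cdots h^Nt_i$, for $1\leq i\leq k$, generate $G$. Let $p$ be one of them, and let $y\in\{o,h^{N-1}o\}$. Both $y$ and $py$ belong to $P$. So, for $a\in Q$,
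$$d(y,p^{-1}a^{-1}pay)=d(apy,pay)\leq d(apy,py)+d(py,pay)\leq2D.$$
Since $G$ is normal, it follows that $p^{-1}a^{-1}pa\in E$, that is, $a^{-1}pa\in pE$. Therefore the elements of $Q$ induce only finitely many automorphisms of $G$. As the centraliser of $G$ is finite, the claim follows.

\medskip
Fix $\epsilon\geq0$. For all large $m$ and $n$, the points $g^{-m}o$ and $g^no$ are at distance greater than $R+\epsilon+2\delta$ from $P$. Let $\gamma$ be a geodesic between them, and let $F$ be the set of elements of $A$ that move both by at most $\epsilon$. It suffices to show that $F$ is finite, since conjugating by $g^m$ then gives the WPD condition.

Let $a\in F$ and $x\in P$. By (H3), $x$ is within $R$ of a point $z\in\gamma$. The geodesics $\gamma$ and $a\gamma$ are opposite sides of a quadrilateral whose other two sides have length at most $\epsilon$. The point $az$ is at distance greater than $2\delta$ from these short sides, so it is within $2\delta$ of $\gamma$. Hence $ax$ is within $R+2\delta$ of $\gamma$.

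Fix a finite $1$-dense subset $Z\subset\gamma$. For each $a\in F$, choose a map $\pi_a:P\to Z$ with $d(ax,\pi_a(x))\leq D/2$ for all $x\in P$. If $\pi_a=\pi_b$, then $b^{-1}a\in Q$. There are finitely many maps $P\to Z$, so $F$ is finite by Claim \ref{claim:Q}.
\end{proof}

\section{Step 2: Connected graphs}

From now on, a group with trivial centre is identified with its group of inner automorphisms. This section proves the following statement.

\begin{prop}\label{prop:Connected}
Let $G=\GG$, where $\Gamma$ is finite, connected, not a join, and has at least two vertices. Then $\Aut(G)$ acts on a hyperbolic graph $X$ such that $G$ contains a WPD element for $G\curvearrowright X$.
\end{prop}

Let $\Sigma$ be the union of the subgroups $\langle\Lambda\rangle$, where $\Lambda$ ranges over the joins in $\Gamma$. Every star is a join, so $\Sigma$ generates $G$. Let $Y$ be the corresponding Cayley graph. We study $Y$ first, and then replace it with a quasi-isometric graph on which $\Aut(G)$ acts.

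\subsection{A hyperbolic Cayley graph}

\begin{lemma}\label{lem:Three}
If $p\Sigma p^{-1}\cap q\Sigma q^{-1}\neq\{1\}$, then $d_Y(p,q)\leq3$.
\end{lemma}

\begin{proof}
Let $\Lambda$ and $\Xi$ be joins with $p\langle\Lambda\rangle p^{-1}\cap q\langle\Xi\rangle q^{-1}\neq\{1\}$. Let $g$ be a shortest word representing an element of the double coset $\langle\Lambda\rangle p^{-1}q\langle\Xi\rangle$. It suffices to show that $g\in\Sigma$.

We have $xg=gy$ for some non-empty reduced words $x\in\langle\Lambda\rangle$ and $y\in\langle\Xi\rangle$. By minimality, no syllable of $g$ from $\langle\Lambda\rangle$ can be swapped to its beginning, and none from $\langle\Xi\rangle$ to its end. So the words $xg$ and $gy$ are reduced, and hence they differ by swaps. Say that $x$ begins with a syllable from $G_v$, where $v\in\Lambda$. Then some syllable of $gy$ from $G_v$ is preceded only by syllables from $\langle\lk(v)\rangle$. It cannot be a syllable of $g$. Thus $g\in\langle\lk(v)\rangle\subset\Sigma$.
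\end{proof}

\begin{lemma}\label{lem:Y}
The graph $Y$ is hyperbolic, and $G$ contains a WPD element for $G\curvearrowright Y$.
\end{lemma}

\begin{proof}
To a word $w=s_1\cdots s_n$ with $s_i\in G_{v_i}$, associate the collection of cosets
$$\W(w)=\{s_1\cdots s_i\langle\st(v_i)\rangle\mid1\leq i\leq n\}.$$
A swap does not change this collection, and a merge adds nothing to it. So we can set $\W(x,y)=x\W(w)$, where $w$ is any reduced word for $x^{-1}y$, and (N1) holds. If $x^{-1}y\in\Sigma$, then all prefixes of $w$ lie in $\Sigma$, which gives (N2). The prefixes of $w$ also provide the path required in (N3). The stabiliser of $p\langle\st(v)\rangle$ lies in $p\Sigma p^{-1}$, so (N4) follows from Lemma \ref{lem:Three}. By Lemma \ref{lem:Necks}, it remains to find a loxodromic element.

The complement of $\Gamma$ contains a closed walk $v_1,\dots,v_m,v_1$ visiting every vertex. Let $h=s_1\cdots s_m$, with $s_i\in G_{v_i}\setminus\{1\}$. For $n\geq1$, the word $(s_1\cdots s_m)^n$ admits no move, so it is the only reduced word for $h^n$.

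Let $l=d_Y(1,h^n)$. Write $h^n=w_1\cdots w_l$, where each word $w_j$ takes its syllables from a join and the total number of syllables is minimal. This concatenation is reduced: otherwise, we could delete a syllable and multiply it into an earlier syllable from the same vertex-group. So it is the word $(s_1\cdots s_m)^n$. Any $m$ consecutive syllables of this word involve all of $\Gamma$, which is not a join. Hence each $w_j$ has fewer than $m$ syllables, and $l\geq n$. Thus $h$ is loxodromic.
\end{proof}

\subsection{The commutation graph}

\begin{proof}[Proof of Proposition \ref{prop:Connected}]
The vertices of $X$ are the non-trivial elements of $G$ whose centraliser is not infinite cyclic, and two distinct vertices are adjacent when they commute. The group $\Aut(G)$ acts on $X$, with $G$ acting by conjugation. By Lemma \ref{lem:Y}, it suffices to construct a $G$-equivariant quasi-isometry $Y\to X$.

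We first check that $\Sigma\setminus\{1\}$ is a bounded set of vertices of $X$. Let $x=x_1x_2\in\langle\Lambda_1\rangle\oplus\langle\Lambda_2\rangle$, where $\Lambda_1\ast\Lambda_2\subset\Gamma$ is a join and, say, $x_1\neq1$. The centraliser of $x$ contains a non-trivial direct product, so $x$ is a vertex. Fix a syllable $s_v\in G_v$ for each $v$. These elements span a finite connected subgraph of $X$. Now $x$ commutes with $x_1$, which commutes with $s_v$ for $v\in\Lambda_2$. So $\Sigma\setminus\{1\}$ has finite diameter $D$.

Fix $y_0\in\Sigma\setminus\{1\}$ and set $\theta(g)=gy_0g^{-1}$. Each $s\in\Sigma\setminus\{1\}$ fixes the vertex $s$, so it moves $y_0$ by at most $2D$. Hence $\theta$ is $2D$-Lipschitz. By Proposition \ref{prop:Centraliser}, the centraliser of any vertex of $X$ lies in a conjugate of $\Sigma$. In particular, every vertex is within $D$ of the image of $\theta$, and $X$ is connected.

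Finally, let $y_0,y_1,\dots,y_n=\theta(g)$ be a path in $X$. For $1\leq i\leq n$, choose $g_i$ with $C(y_i)\subset g_i\Sigma g_i^{-1}$, and set $g_0=1$ and $g_{n+1}=g$. Then
$$y_i\in g_i\Sigma g_i^{-1}\cap g_{i+1}\Sigma g_{i+1}^{-1}\quad\text{for }0\leq i\leq n.$$
Lemma \ref{lem:Three} gives $d_Y(1,g)\leq3(n+1)$. So $\theta$ is a quasi-isometry.
\end{proof}

\section{Step 3: Free products}

This section proves the counterpart of Proposition \ref{prop:Connected} for disconnected graphs.

\begin{prop}\label{prop:Free}
Let $G$ be a free product of two non-trivial finitely generated groups, not both of order two. Then $\Aut(G)$ acts on a hyperbolic graph $X$ such that $G$ contains a WPD element for $G\curvearrowright X$.
\end{prop}

By Grushko's theorem, $G=G_1\ast\cdots\ast G_m$, where $m\geq2$ and the factors are non-trivial, finitely generated and freely indecomposable. Consider the graph of groups with a central vertex carrying the trivial group, a loop for each infinite cyclic factor $G_i=\langle s_i\rangle$, and an edge to a vertex carrying $G_i$ for each other factor. Let $T$ be its Bass--Serre tree \cite{Ser}, and $o$ the base lift of the central vertex. Edge-stabilisers are trivial. The $m$ orbits of edges are represented by $[o,s_io]$ for the infinite cyclic factors, and by $[o,o_i]$ for the others, where $o_i$ is the vertex with stabiliser $G_i$. If $g_1\cdots g_n$ is a reduced word in the free product, then $o,g_1o,g_1g_2o,\dots$ lie in this order on a geodesic.

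The tree $T$ has no leaves. Call a vertex of degree at least $3$ a \emph{branch vertex}. Either $o$ is a branch vertex, or $m=2$ and one of $o_1,o_2$ is. So branch vertices occur along every line of $T$, with gaps of length at most $4$.

A \emph{representative} of $\varphi\in\Aut(G)$ is a map $f:T\to T$ that sends vertices to vertices, is linear on edges, and satisfies $f(gx)=\varphi(g)f(x)$ for all $g$ and $x$. By Kurosh's theorem, $\varphi(G_i)$ fixes a vertex whenever $G_i$ is not infinite cyclic. We obtain a representative by sending $o_i$ to this vertex and $o$ to an arbitrary vertex.

Since $T/G$ is compact, representatives are Lipschitz, and two continuous $\varphi$-equivariant maps are at bounded distance. So a representative of $\varphi^{-1}$ is a quasi-inverse of $f$, and $\Aut(G)$ acts on the set of ends $\partial T$. This extends the action of $G$.

\subsection{Two half-trees that stay apart}

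If $h\in G$ is loxodromic in $T$ with axis through $o$, remove the interiors of the first and last edges of $[o,ho]$. Let $T_h^-$ be the component containing $o$, and $T_h^+$ the component containing $ho$.

\begin{prop}\label{prop:Apart}
There is such an element $h$ with the following property. Every $\varphi\in\Aut(G)$ has a representative that sends $T_h^-$ and $T_h^+$ into two subtrees at distance at least $5$.
\end{prop}

We need Cooper's bounded cancellation lemma \cite{Coo} with a linear constant, as in \cite{BFH}. We include the usual proof by folding.

\begin{lemma}\label{lem:BCC}
Let $f:T'\to T''$ be an equivariant map between simplicial $G$-trees, sending vertices to vertices and each edge to an edge or a vertex. Suppose that $T''$ has trivial edge-stabilisers and that $T'$ has $b<\infty$ orbits of edges. Then $f([x,y])$ lies in the $b$-neighbourhood of $[f(x),f(y)]$, for all vertices $x,y$.
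\end{lemma}

\begin{proof}
We argue by induction on $b$. If $f$ collapses an edge, it factors through the collapse of the orbit of this edge. This collapse maps segments onto segments, so we conclude by induction. If $f$ collapses no edge and identifies no two adjacent edges, it is an isometric embedding.

Otherwise, two adjacent edges $e\neq e'$ are sent to the same edge. That edge has trivial stabiliser, so $e$ and $e'$ have trivial stabilisers and lie in distinct orbits. Folding $ge$ onto $ge'$ for all $g\in G$ produces a tree with $b-1$ orbits of edges, through which $f$ factors. The preimage of each of its edges is one edge or two adjacent edges. So the image of $[x,y]$ in this tree can cross an edge twice only at consecutive steps. It therefore stays within $1$ of the segment between its endpoints. The induced map to $T''$ is $1$-Lipschitz, and we conclude by induction.
\end{proof}

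For $s\in G$, let $\|s\|$ be its translation length in $T$, and let $\mathrm{Min}(s)$ be its axis or fixed subtree. We recall from \cite[Section 1]{CM} that $d(x,sx)=\|s\|+2d(x,\mathrm{Min}(s))$, and that
$$\|st\|=\|s\|+\|t\|+2d(\mathrm{Min}(s),\mathrm{Min}(t))\quad\text{if }\mathrm{Min}(s)\cap\mathrm{Min}(t)=\emptyset.$$
It is well known that these formulas control the displacement of a finite set by products of two of its elements; compare \cite{BrF}.

\begin{proof}[Proof of Proposition \ref{prop:Apart}]
Let $S$ be a union of finite generating sets of the factors, containing the elements $s_i$ and not containing $1$. Set $N=6m+5$. Choose a reduced word $h$ whose first and last syllables lie in different factors, and which contains as a subword the reduced form of $u^N$ for every $u\in S\cup S^2$. To obtain one, concatenate these reduced forms and insert syllables from other factors where needed. Then $h$ is loxodromic and its axis contains $o$.

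Fix $\varphi\in\Aut(G)$, and choose $u\in S\cup S^2$ maximising the integer $\lambda=\|\varphi(u)\|$. The subtrees $\mathrm{Min}(\varphi(s))$, $s\in S$, are pairwise at distance at most $\lambda$. By Helly's property, their $\lambda$-neighbourhoods share a vertex $x$. Then $d(x,\varphi(s)x)\leq3\lambda$ for all $s\in S$. In particular $\lambda\geq1$, since $G$ fixes no vertex.

Let $f$ be the representative of $\varphi$ with $f(o)=x$. If $G_i$ is not infinite cyclic and $s\in S\cap G_i$, then $\mathrm{Min}(\varphi(s))=\{f(o_i)\}$, so $d(x,f(o_i))\leq\lambda$. Thus $f$ sends every edge to a segment of length at most $3\lambda$. After subdividing the source and twisting the action on the target by $\varphi$, Lemma \ref{lem:BCC} applies with $b\leq3m\lambda$.

By the choice of $h$, the segment $[o,ho]$ passes successively through $p=go$ and $q=gu^No$, for some $g\in G$. We have
$$d(f(p),f(q))=d(x,\varphi(u)^Nx)\geq N\lambda.$$
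If $y$ is a vertex of $T_h^-$, then $p\in[y,q]$, so $f(p)$ is within $3m\lambda$ of $[f(y),f(q)]$. In other words, the projection of $f(y)$ onto $[f(p),f(q)]$ is within $3m\lambda$ of $f(p)$. The points with this property form a subtree, which therefore contains $f(T_h^-)$. Symmetrically, $f(T_h^+)$ lies in the subtree of points that project within $3m\lambda$ of $f(q)$. These two subtrees are at distance at least $(N-6m)\lambda\geq5$.
\end{proof}

\subsection{The graph of triples}

Fix $h$ as in Proposition \ref{prop:Apart}. The group $\Aut(G)$ acts on the set $\Omega$ of triples of distinct ends of $T$. Let $c(\omega)$ be the centre of the tripod spanned by $\omega\in\Omega$. The map $c$ is $G$-equivariant, and its image is the set of branch vertices.

Set $\Omega^\pm=c^{-1}(T_h^\pm)$. An \emph{annulus} is an $\Aut(G)$-translate of $(\Omega^-,\Omega^+)$ or of $(\Omega^+,\Omega^-)$. A triple in $\Omega^\pm$ contains at least two ends of $T_h^\pm$. Also, a subtree containing two ends of a triple contains its centre. So Proposition \ref{prop:Apart} gives:
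\begin{itemize}
\item[$(\dagger)$] for every annulus $(U,V)$, the convex hulls of $c(U)$ and $c(V)$ are at distance at least $5$.
\end{itemize}
Write $(U,V)<(U',V')$ if $V\cup U'=\Omega$. This implies $U\subset U'$ and $V'\subset V$, so the relation is transitive. A \emph{chain from $\omega$ to $\omega'$} is an increasing sequence of annuli $(U_i,V_i)$ with $\omega\in U_i$ and $\omega'\in V_i$ for all $i$. Let $\rho(\omega,\omega')$ be the supremum of the number of annuli in such a chain. The function $\rho$ is symmetric and $\Aut(G)$-invariant.

\begin{lemma}\label{lem:Rho}
Let $\omega,\omega',\eta\in\Omega$.
\begin{itemize}
\item[(i)] If $d(c(\omega),c(\omega'))\leq4$, then $\rho(\omega,\omega')=0$.
\item[(ii)] $\rho(\omega,\omega')\leq\rho(\omega,\eta)+\rho(\eta,\omega')+1$.
\item[(iii)] If $c(\eta)\in[c(\omega),c(\omega')]$, then $\rho(\omega,\eta)+\rho(\eta,\omega')\leq\rho(\omega,\omega')+2$.
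\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) follows from $(\dagger)$. For (ii), take a chain from $\omega$ to $\omega'$. The annuli with $\eta\in V_i$ form an initial segment, which is a chain from $\omega$ to $\eta$. After discarding the next annulus, all the remaining ones satisfy $\eta\in U_i$, so they form a chain from $\eta$ to $\omega'$.

For (iii), take a chain from $\omega$ to $\eta$ with last annulus $(U,V)$, and a chain from $\eta$ to $\omega'$ with first annulus $(U',V')$. By $(\dagger)$, the point $c(\eta)$ lies in neither the convex hull of $c(U)$ nor that of $c(V')$. But for every $\zeta\in\Omega$, it lies in $[c(\omega),c(\zeta)]\cup[c(\zeta),c(\omega')]$. Hence $\omega'\notin U$, $\omega\notin V'$ and $U\cap V'=\emptyset$. Now if $(U_1,V_1)<(U,V)$ and $(U',V')<(U_2,V_2)$, then $\omega'\in V_1$, $\omega\in U_2$ and
$$\Omega\setminus V_1\subset U\subset\Omega\setminus V'\subset U_2.$$
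So, once $(U,V)$ and $(U',V')$ are removed, the two chains concatenate into a chain from $\omega$ to $\omega'$. If one of them is empty, the same argument applies to the other alone.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Free}]
Let $X$ be the graph with vertex set $\Omega$ in which distinct triples $\omega,\omega'$ are adjacent when $\rho(\omega,\omega')\leq4$. The group $\Aut(G)$ acts on $X$.

Any two triples are joined by a sequence $\omega=\omega_0,\dots,\omega_l=\omega'$ whose centres lie in $[c(\omega),c(\omega')]$, consecutive centres being at most $4$ apart. Call such a sequence a \emph{lift}. By (i), a lift is a path in $X$, so $X$ is connected. By (i) and (ii), $\rho(\omega,\omega_i)$ increases by at most $1$ at each step of a lift. In particular, $\rho$ is finite.

We check that
$$\W(\omega,\omega')=\{c^{-1}(v)\mid v\text{ a branch vertex in }[c(\omega),c(\omega')]\}$$
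is a system of necks for $G\curvearrowright X$. Condition (N1) holds because $T$ is a tree, lifts give (N3), and (N4) holds because edge-stabilisers are trivial. For (N2), suppose that $\rho(\omega,\omega')\leq4$ and $c(\eta)\in[c(\omega),c(\omega')]$. Then $\rho(\omega,\eta)\leq6$ by (iii). If $\rho(\omega,\eta)>4$, a lift from $\omega$ to $\eta$ contains a triple $\zeta$ with $\rho(\omega,\zeta)=4$, and then $\rho(\zeta,\eta)\leq4$ by (iii). In all cases, $d_X(\omega,\eta)\leq2$.

By Lemma \ref{lem:Necks}, it remains to show that $h$ is loxodromic in $X$. Every vertex of $T$ lies in $T_h^+\cup hT_h^-$, so the annuli $h^i(\Omega^-,\Omega^+)$ increase with $i$. Fix $\omega^\pm\in\Omega^\pm$. Then $\rho(\omega^-,h^n\omega^+)>n$ for all $n\geq0$. Since $\rho\leq5d_X$ by (ii), the element $h$ is loxodromic.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
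By Corollary \ref{cor:Basic}, the finitely generated group $G=\GG$ has trivial centre and is not virtually cyclic. So it is a normal subgroup of $\Aut(G)$ with trivial centraliser. Apply Proposition \ref{prop:Connected} if $\Gamma$ is connected, and Proposition \ref{prop:Free} otherwise. By Theorem \ref{thm:Promote}, the resulting action of $\Aut(G)$ has a WPD element. We conclude by (H1).
\end{proof}

The decomposition in Theorem \ref{thm:Structure} comes from a classical argument of Krull--Remak--Schmidt type.

\begin{lemma}\label{lem:Remak}
Let $G=B_1\oplus\cdots\oplus B_r=H\oplus K$, where $H$ is non-trivial, directly indecomposable and has trivial centre. Then, for some $j$, we have $H\subset Z(G)B_j$ and the projection $\pi_j:G\to B_j$ maps $H$ isomorphically onto a direct factor of $B_j$.
\end{lemma}

\begin{proof}
The centraliser of $H$ in $G$ is $K$. So $K=K_1\oplus\cdots\oplus K_r$, where $K_i$ is the centraliser of $\pi_i(H)$ in $B_i$. Hence $H\simeq\bigoplus_iB_i/K_i$, and $K_i=B_i$ for all indices but one, say $j$. Thus $\pi_i(H)$ is central for $i\neq j$. It follows that $H\subset Z(G)B_j$ and that $H\cap\ker\pi_j\subset Z(H)=\{1\}$. Finally, $B_j=\pi_j(H)K_j$. These two subgroups commute, and their intersection is trivial because $\pi_j(H)\simeq H$ has trivial centre.
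\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Structure}]
Set $G=\GG$ and $H=H_1\oplus\cdots\oplus H_n$. By Corollary \ref{cor:Basic}, the groups $H_1,\dots,H_n$ are directly indecomposable with trivial centre. So $Z:=Z(G)=Z(H_0)$.

Let $\varphi\in\Aut(G)$ and $i\geq1$. Apply Lemma \ref{lem:Remak} to $\varphi(H_i)$ and to the decomposition of $G$ into $H_1,\dots,H_n$ and the vertex-groups of $\Gamma_0$. A group with a direct factor isomorphic to $H_i$ is a graph product over $\Gamma_i$ or over the cone on $\Gamma_i$, so it is not graphically irreducible. The factor given by the lemma is therefore some $H_{\sigma(i)}$ with $\sigma(i)\geq1$. As this group is directly indecomposable, $\varphi(ZH_i)=ZH_{\sigma(i)}$.

It follows that $\sigma$ is a permutation. Hence $\varphi$ preserves $ZH$, and also its centraliser $H_0$. The automorphism that $\varphi$ induces on $G/H_0\simeq H$ belongs to the group
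$$P\simeq\Big(\bigoplus_{i=1}^n\Aut(H_i)\Big)\rtimes S$$
of automorphisms of $H$ that permute $H_1,\dots,H_n$. We obtain a morphism $\Aut(G)\to\Aut(H_0)\oplus P$, which has a section because $G=H_0\oplus H$. Since $ZH$ is preserved, its kernel consists of the maps $(x,y)\mapsto(x\tau(y),y)$ with $\tau\in\mathrm{Hom}(H,Z)$. This proves the decomposition. The last assertion is Theorem \ref{thm:Main}.
\end{proof}

\section{Another application and an open question}

Step 1 does not involve graph products, so it gives a general criterion.

\begin{cor}\label{cor:General}
Let $G$ be a finitely generated group with finite centre which is not virtually cyclic. If $\Aut(G)$ acts on a hyperbolic space $X$ and $\Inn(G)$ contains a WPD element for $\Inn(G)\curvearrowright X$, then $\Aut(G)$ is acylindrically hyperbolic.
\end{cor}

\begin{proof}
An automorphism that centralises $\Inn(G)$ multiplies each generator of $G$ by a central element, so there are only finitely many such automorphisms. Apply Theorem \ref{thm:Promote} and (H1).
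\end{proof}

For instance, the corollary applies to the action of a one-ended hyperbolic group on its JSJ tree, when this tree is non-trivial. It then replaces the use of Paulin's construction and Rips theory in \cite{Gen19}.

Genevois asked in \cite{Gen19} whether $\Aut(G)$ is acylindrically hyperbolic for every finitely generated acylindrically hyperbolic group $G$. We do not answer this question. By Corollary \ref{cor:General}, it would suffice to extend to $\Aut(G)$ a single action of $\Inn(G)$ on a hyperbolic space with a WPD element.

\end{document}
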